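\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{bem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{satz}[defn]{Theorem}
\newtheorem{kor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathsf R}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathscr E}
\newcommand{\HH}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\newcommand{\VV}{\mathscr V}
\newcommand{\WW}{\mathscr W}
\newcommand{\XX}{\mathscr X}
\newcommand{\ii}{\mathrm i}
\newcommand{\Xan}{X^{\mathrm{an}}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
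\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}

\title[A $d'd''$-lemma and a monodromy theorem]{A $d'd''$-lemma and a monodromy theorem for real-valued differential forms on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a proper variety over an algebraically closed non-Archimedean field, with arbitrary value group and residue characteristic. We show that in every bidegree the kernel of Liu's monodromy map $N^{p-q}\colon H^{p,q}(\Xan)\to H^{q,p}(\Xan)$ lies in the kernel of the Poincar\'e pairing. We also prove a global $d'd''$-lemma, with potentials in the dual of the space of forms. It follows that Poincar\'e duality for $X$ implies Liu's conjecture for $X$. Neither the standard conjectures nor the weight-monodromy conjecture are assumed.
\end{abstract}

\maketitle
\tableofcontents

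\section{Introduction}

The real-valued $(p,q)$-forms of Chambert-Loir and Ducros \cite{CLD} are meant to do on a Berkovich space what smooth forms do on a complex manifold. Their local theory rests on the Poincar\'e lemma of Jell \cite{Jell}. Write $H^{p,q}$ for the $d''$-cohomology. Jell deduced that $H^{0,q}$ is singular cohomology, and that it is finite dimensional for algebraic varieties. The global questions are those answered by Hodge theory in the complex case: is there a symmetry between $H^{p,q}$ and $H^{q,p}$, and is there a $d'd''$-lemma?

Liu \cite{Liu} introduced a monodromy operator $N\colon H^{p,q}\to H^{p-1,q+1}$. He conjectured that $N^{p-q}\colon H^{p,q}\to H^{q,p}$ is bijective for smooth proper varieties if the residue field is algebraic over a finite field. He proved injectivity for $q=0$ for varieties defined over $k(\!(t)\!)$, with $k$ finite or of characteristic zero, and bijectivity in bidegree $(1,0)$ for semistable varieties over local fields. He remarks that an extension of his method seems to require the weight-monodromy conjecture in mixed characteristic. Curves are treated in \cite{JW,JellCurves}, and smooth projective tropical varieties in \cite{MZ,IKMZ,AP}. For cycles on special fibres, Bloch, Gillet and Soul\'e \cite{BGS} derived a $dd^c$-lemma from the standard conjectures.

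We prove two statements for every proper variety $X$ of dimension $n$, in every bidegree and every characteristic (Theorem \ref{main}).
\begin{enumerate}
\item If $p\ge q$ and $\alpha\in H^{p,q}(\Xan)$ satisfies $N^{p-q}\alpha=0$, then $\int\alpha\wedge\gamma=0$ for all $\gamma\in H^{n-p,n-q}(\Xan)$.
\item If a form $\alpha$ is $d'$-closed and $d''$-exact, then $\int\alpha\wedge\gamma=0$ for all forms $\gamma$ with $d'd''\gamma=0$.
\end{enumerate}
In this paper a \emph{current} is a linear functional on forms, with no continuity condition. Then (i) says that every class in $H^{q,p}$ is $N^{p-q}$ of the class of a closed current, and (ii) says that $\alpha=d'd''T$ for a current $T$ (Corollary \ref{korcurrents}). Currents cannot be avoided in this generality, since there is a curve with $H^{1,0}=0\ne H^{0,1}$ \cite[Remark 5.3]{Liu}. We do not prove Liu's conjecture itself. We reduce it, for each individual variety, to Poincar\'e duality (Corollary \ref{korPD}).

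In section \ref{seccoeff} we construct coefficient algebras which satisfy the Hodge--Riemann relations in positive characteristic. This section is auxiliary. It uses Andr\'e's motivated classes \cite{Andre} and the idea of Bloch and Gieseker \cite{BG} to apply hard Lefschetz to projective bundles. In section \ref{sechodge} we study superforms on polysimplicial complexes with these coefficients and prove a Hodge decomposition (Theorem \ref{hodge}). Jell's Poincar\'e lemma reduces this to a finite dimensional complex, built from analogues of Whitney's forms \cite{Whitney}. To it we apply the argument of Saito \cite{Saito} and Guill\'en--Navarro Aznar \cite{GN}. It is a version of the Steenbrink complex, which was related to tropical cohomology in other ways in \cite{IKMZ,AP,Mikami}. In section \ref{secberk} we pass to Berkovich spaces by means of alterations.

\section{Hodge--Riemann relations for the coefficients}\label{seccoeff}

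In this section varieties are smooth, projective and connected over the algebraic closure $\F$ of a finite field. We write $H^*(X)$ for cohomology with coefficients in $\overline{\Q}_\ell$, with Tate twists trivialized. We view $\Q(\ii)$ as a subfield of both $\overline{\Q}_\ell$ and $\mathbb C$. A class is \emph{algebraic} if it comes from a cycle with rational coefficients. We use two theorems: hard Lefschetz \cite[Th\'eor\`eme 4.1.1]{Deligne}, and the algebraicity of the K\"unneth projectors over $\F$ \cite{KM}.

A \emph{polarization} is an ample $\Q$-divisor $L$. Products carry the sum of the polarizations. For $d\le n=\dim X$ and $x\in H^d(X)$ put
\[
\ast x=\frac{L^{n-d}x}{(n-d)!}.
\]
This operator maps the primitive part $P^d(X)$ isomorphically onto
\[
C^d(X):=\ker L\cap H^{2n-d}(X).
\]
For primitive $x,y$ the class $x\times y$ is primitive and $\ast(x\times y)=\ast x\times\ast y$.

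\subsection{Consequences of the hard Lefschetz theorem}

\begin{lem}\label{lemosc}
Let $D$ be ample and $h$ nef on $W$, and let $\lambda\in\Q(\ii)\setminus\Q$. Let $u\in H^{\dim W-e}(W)$, and suppose there is a class $u'$ such that
\[
(D+sh)^{e+1}u=0,\qquad (D+sh)^eu=(\lambda+s)u'\qquad\text{for all }s\in\Q.
\]
Then $u=0$.
\end{lem}
\begin{proof}
Suppose $u\ne0$. Choose $m\geq1$ and positive rational numbers $\theta$ and $s_j,s'_j$ for $1\le j\le m$. On $Y=W^m\times(\PP^1)^m$ consider the ample classes
\[
A_0=\sum_j(D_j+s_jh_j+g_j),\qquad A_1=\sum_j(D_j+s'_jh_j+\theta g_j),
\]
where the index denotes the factor and $g$ is the class of a point of $\PP^1$. The class $U=u^{\times m}\times1$ has degree $\dim Y-E$ with $E=m(e+1)$. It is killed by all monomials of degree $E+1$ in $A_0,A_1$. Put $\rho_j=(\lambda+s'_j)/(\lambda+s_j)$. Then
\[
((1-t)A_0+tA_1)^EU=(1-t+\theta t)^m\prod_j(1-t+\rho_jt)\cdot U'
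\]
with $U'$ independent of $t$.

After multiplying $A_0$ and $A_1$ by a common denominator, we form the bundle $\PP(\OO(A_0)\oplus\OO(A_1))$. Its tautological class $\xi$ is ample and satisfies $(\xi-A_0)(\xi-A_1)=0$. Hence
\[
\xi^{E+1}U=\xi\sum_{a+b=E}A_0^aA_1^bU=(E+1)\,\xi\int_0^1((1-t)A_0+tA_1)^EU\,dt.
\]
By hard Lefschetz this is not zero. Therefore
\begin{equation}\label{eqF}
G(\rho_1,\dots,\rho_m):=\int_0^1(1-t+\theta t)^m\prod_j(1-t+\rho_jt)\,dt\ne0 .
\end{equation}

Let $S\subset\mathbb C$ be the open cone spanned by $1$ and $1/\lambda$. Every point of $S\cap\Q(\ii)$ has the form $r/(\lambda+s)$ with $r,s\in\Q_{>0}$. So \eqref{eqF} holds for all $\rho_j\in(1+S)\cap\Q(\ii)$. Choose a positive integer $y$ and a sign such that $z_0=y\pm2\pi\ii$ lies in $S$, and take $m>y$ and $\theta=1-y/m$. As $m\to\infty$,
\[
G(1+z/m,\dots,1+z/m)\longrightarrow\int_0^1\exp((z-y)t)\,dt
\]
locally uniformly in $z$. The limit has a simple zero at $z_0$. By Hurwitz's theorem and the symmetry of $G$, for large $m$ there is a point of $(1+S)^m$ at which $G=0$ and $\partial G/\partial\rho_1\neq0$. The polynomial $G$ has rational coefficients and degree one in $\rho_1$. Move $\rho_2,\dots,\rho_m$ slightly into $\Q(\ii)$ and solve for $\rho_1$. This contradicts \eqref{eqF}.
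\end{proof}

\begin{lem}\label{lembundle}
Let $(X,L)$ be polarized of dimension $n$, and let $\alpha_1$ be algebraic of codimension $e>n/2$. There is $\tau\in\Q^\times$ with the following property. If $\alpha_2$ is algebraic of codimension $e$ and $u\in P^{n-e}(X)$ satisfies
\[
L\alpha_1u=L\alpha_2u=0,\qquad \ast u+\tau\alpha_1u+\ii\alpha_2u=0,
\]
then $u=0$.
\end{lem}
\begin{proof}
Every class in $K_0$ of a projective variety is a vector bundle minus a trivial bundle. Indeed, given a bundle $\VV$, choose a surjection $\OO(-a)^b\to\VV$ with kernel $\VV'$, where $\OO(a)$ is very ample. Embed $\OO(-a)^b$ as a subbundle of a trivial bundle, with quotient $\VV''$. Then $-[\VV]=[\VV']+[\VV'']$ up to trivial bundles.

The Chern character is rationally bijective and $\alpha_1^2=0$. So there is a bundle $\VV_1$ on $X$, of rank $r_1>e$, whose total Chern class is $1$ plus a nonzero multiple of $\alpha_1$. Let $h$ be the class of a point of $\PP^1$. In the same way there is a bundle $\VV_2$ on $X\times\PP^1$, of rank $r_2>e$, for the class $\alpha_2h$. The tautological classes satisfy
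\[
\xi_1^{r_1}=\kappa_1\alpha_1\xi_1^{r_1-e},\qquad \xi_2^{r_2}=\kappa_2\alpha_2h\,\xi_2^{r_2-e-1},\qquad\kappa_1,\kappa_2\in\Q^\times.
\]
Choose a rational $t_1>0$, independent of $\alpha_2$, such that $L+t_1\xi_1$ is ample on $\PP(\VV_1)$. For small rational $t_2>0$ the class $D=L+t_1\xi_1+h+t_2\xi_2$ is ample on $W=\PP(\VV_1)\times_X\PP(\VV_2)$. Put
\[
\tau=\kappa_1t_1^e\frac{(r_1-1)!}{(r_1+e-1)!},\qquad
\tau'=\kappa_2t_2^{e+1}\frac{(r_2-1)!}{(r_2+e)!}.
\]

The degree of $u$ is $\dim W-e'$ with $e'=e+r_1+r_2-1$. By the relations and the hypotheses, all monomials in $L,h,\xi_1,\xi_2$ of degree at least $e'$ kill $u$, except possibly
\[
L^eh\,\xi_1^{r_1-1}\xi_2^{r_2-1},\qquad h\,\xi_1^{r_1+e-1}\xi_2^{r_2-1},\qquad \xi_1^{r_1-1}\xi_2^{r_2+e}.
\]
These have degree $e'$. Thus $(D+sh)^{e'+1}u=0$. With a constant $c$ and $v=\ast u+\tau\alpha_1u$ we also get
\[
(D+sh)^{e'}u=c\,h\,\xi_1^{r_1-1}\xi_2^{r_2-1}\bigl((1+s)v+\tau'\alpha_2u\bigr).
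\]
Since $\alpha_2u=\ii v$, Lemma \ref{lemosc} applies with $\lambda=1+\ii\tau'$.
\end{proof}

\begin{defn}\label{defelem}
Fix an even integer $d$, a finite family of polarized varieties $X_j$ of dimension at least $d$, indices $j(1),\dots,j(m)$ and weights $\lambda_1,\dots,\lambda_m\in\Q_{>0}$. We equip $V=\bigoplus_{a=1}^mP^d(X_{j(a)})$ with the nondegenerate symmetric form
\[
(x,y)=(-1)^{d/2}\sum_a\lambda_a\int x_a\cdot\ast y_a .
\]
An endomorphism $T$ of $V$ is \emph{elementary} if its block from the $a$-th to the $b$-th summand is
\begin{enumerate}
\item a rational multiple of the identity if $j(a)=j(b)$,
\item of the form $\ast^{-1}\Gamma_*$, with $\Gamma\in C^d(X_{j(a)})\otimes C^d(X_{j(b)})$ algebraic, if $j(a)\ne j(b)$.
\end{enumerate}
The adjoint $T^\dagger$ is then elementary as well.
\end{defn}

\begin{lem}\label{lemelem}
For every elementary $B$ there is $\tau\in\Q^\times$ such that $1+\tau B+S$ is injective for all elementary $S$ with $S^\dagger=-S$.
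\end{lem}
\begin{proof}
We first show that for self-adjoint $B$ there is $\tau\ne0$ such that $1+\tau B+\ii A$ is injective for all self-adjoint elementary $A$.

Let $E$ be an elliptic curve and $0\neq\theta\in H^1(E)$. Let $X=\prod_jX_j\times E^m$, of dimension $n$. Adding summands to $V$, on which the operators are extended by zero, we may assume $e:=n-d-1>n/2$. Let $\theta_a\in H^1(E^m)$ be the pullback of $\theta$ from the $a$-th factor, and $\theta_a^\vee\in H^{2m-1}(E^m)$ its pushforward along the $a$-th axis. Let $o_j$ be the class of a point of $X_j$. Define injections $\phi\colon V\to H^{d+1}(X)$ and $\psi\colon\bigoplus_aC^d(X_{j(a)})\to H^{2n-d-1}(X)$ by
\[
\phi(x)=\sum_ax_a\theta_a,\qquad \psi(y)=\sum_ay_a\theta_a^\vee\prod_{j\ne j(a)}o_j .
\]
Give the $a$-th copy of $E$ a polarization of degree $(\lambda_a\int_{X_{j(a)}}\ast1)^{-1}$. Then the image of $\phi$ is primitive, the image of $\psi$ is killed by $L$, and
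\[
\ast\phi(x)=\mu\,\psi\bigl((\lambda_a\ast x_a)_a\bigr)
\]
for a constant $\mu\in\Q_{>0}$.

For $v\in\Z^m$ let $\gamma_v$ be the pushforward of $[E]$ under $v\colon E\to E^m$. Then $\gamma_v\theta_c=v_c\sum_bv_b\theta_b^\vee$. Taking linear combinations we get $1$-cycles $\gamma_{ab}$ with $\gamma_{ab}\theta_a=\theta_b^\vee$, $\gamma_{ab}\theta_b=\theta_a^\vee$ and $\gamma_{ab}\theta_c=0$ for $c\ne a,b$.

We claim that for each self-adjoint elementary $T$ there is an algebraic class $\alpha_T$ of codimension $e$ with $\alpha_T\phi(x)=\ast\phi(Tx)$. It suffices to treat a $T$ whose only nonzero blocks are $(a,b)$ and $(b,a)$. In the two cases of Definition \ref{defelem} we can take a rational multiple of
\[
L_{j(a)}^{\dim X_{j(a)}-d}\,\gamma_{ab}\prod_{j\ne j(a)}o_j,
\qquad\text{respectively}\qquad
\Gamma\,\gamma_{ab}\prod_{j\ne j(a),j(b)}o_j .
\]
Now apply Lemma \ref{lembundle} to $\alpha_1=\alpha_B$, $\alpha_2=\alpha_A$ and $u=\phi(x)$. This proves the first assertion.

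For the lemma itself we may assume $B=B^\dagger$, since the skew part of $B$ can be absorbed into $S$. Apply the first assertion to $B\oplus B$ on $V\oplus V$ and $A=\left(\begin{smallmatrix}0&-S\\S&0\end{smallmatrix}\right)$. If $x$ is killed by $1+\tau B+S$, then $(x,\ii x)$ is killed by $1+\tau(B\oplus B)+\ii A$.
\end{proof}

\subsection{Motivated classes}

The next definition is a variant of the one in \cite{Andre}. We prove the properties we need.

\begin{defn}
A class on $X$ is \emph{motivated} if it is a finite sum of classes $\Gamma_*z$. Here $z$ is a primitive class of even degree on a polarized variety $Z$ such that $\ast z$ is algebraic, and $\Gamma$ is algebraic on $Z\times X$. We write $\MM(X)$ for the graded space of motivated classes.
\end{defn}

Algebraic classes are motivated. Motivated classes are stable under algebraic correspondences and exterior products, hence under cup products. In particular $\MM(\mathrm{pt})$ is a subring of $\overline{\Q}_\ell$, and each $\MM(X)$ is an algebra over it.

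\begin{lem}\label{lemnormal}
Let $v\in P^d(X)$ be such that $\ast v$ is motivated.
\begin{enumerate}
\item For large $k$, the pullback $v'$ of $v$ to $X'=X\times\PP^k$ satisfies $\ast v'=\sum_l\Gamma_{l*}z_l$, where $z_l\in P^{d_l}(Z_l)$ and both $\ast z_l$ and $\Gamma_l\in C^{d_l}(Z_l)\otimes C^d(X')$ are algebraic.
\item The class $v$ is motivated.
\end{enumerate}
Moreover, the primitive components of any motivated class are motivated.
\end{lem}
\begin{proof}
Let $h$ be the hyperplane class. For $k\ge\dim X$ the class $\pi_X=\sum_{a=0}^k(-L)^ah^{k-a}$ on $X'$ is killed by $L+h$ and pushes forward to $1$ on $X$. Write $\ast v=\sum\Gamma_{l*}z_l$ as in the definition. Replace $Z_l$ by $Z_l\times\PP^k$, the class $z_l$ by its pullback, and $\Gamma_l$ by $\Gamma_l\pi_{Z_l}\pi_X/k!$. The sum becomes $\pi_X\cdot\ast v/k!=h^k\cdot\ast v/k!=\ast v'$. The new $\Gamma_l$ are killed by both polarizations. Replacing each by its relevant K\"unneth component, which is algebraic, gives (i).

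Now $\Gamma_l=\ast\zeta_l$ with $\zeta_l\in P^{d_l}(Z_l)\otimes P^d(X')$, and $v'=\sum_l\mathrm{pr}_{X'*}(\zeta_l\cdot\ast z_l)$. So $v'$ is motivated, and so is its restriction $v$.

Finally let $x=\sum L^jx_j$ be the Lefschetz decomposition of a homogeneous motivated class, and let $j$ be maximal with $x_j\neq0$. Some $L^rx$ is a nonzero rational multiple of $\ast x_j$. So $x_j$ is motivated by (ii), and we conclude by induction.
\end{proof}

A polarization $L$ belongs to an $\mathfrak{sl}_2$-triple with lowering operator $\Lambda$. The operators $L$, $\Lambda$ and $w_L=\exp(L)\exp(-\Lambda)\exp(L)$ are self-adjoint for the intersection pairing. For $x\in P^{n-r}(X)$ we have $w_L(L^jx/j!)=(-1)^jL^{r-j}x/(r-j)!$. By Lemma \ref{lemnormal} these operators preserve $\MM(X)$. The \emph{Hodge form} on $H^{2a}(X)$ is
\begin{equation}\label{eqhodgeform}
(x,y)=(-1)^a\int x\cdot w_Ly .
\end{equation}
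It is multiplicative for exterior products. The number $(x,x)$ is a positive rational combination of the numbers $(x_j,x_j)$ for the primitive components $x_j$.

\begin{lem}\label{lemreal}
The number $-1$ is not a sum of numbers $(v,v)$, with $v$ a homogeneous motivated class on some polarized variety.
\end{lem}
\begin{proof}
Otherwise $\sum_j\lambda_j(v_j,v_j)=-1$ with $\lambda_j\in\Q_{>0}$ and primitive motivated classes $v_j$ on varieties $X_j$. After changing $X_j$ and $\lambda_j$, we may assume $\ast v_j=\sum_l\Gamma_{jl*}z_{jl}$ as in Lemma \ref{lemnormal}(i).

On $Q=\PP^1\times\PP^1$ the difference $\epsilon$ of the two rulings is primitive and algebraic, with $(\epsilon,\epsilon)=2$. We may replace $(z_{jl},\Gamma_{jl})$ by $(z_{jl}\times\epsilon,-\frac12\Gamma_{jl}\times\epsilon)$. We may also replace $(v_j,\lambda_j)$ by $(v_j\times\epsilon,\lambda_j/2)$, multiplying the $\Gamma_{jl}$ by $\epsilon$. So we may assume that all $v_j$ and $z_{jl}$ have the same even degree $d$. Put
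\[
V_0=P^d(Q^{d/2}),\qquad V_1=\bigoplus_{j,l}P^d(Z_{jl}),\qquad V_2=\bigoplus_jP^d(X_j).
\]
These contain $x=\epsilon^{\times d/2}$, $z=(z_{jl})$ and $v=(v_j)$ respectively. Regard $V=V_0\oplus V_1\oplus V_2$ as in Definition \ref{defelem}, with a separate index for each variety. Choose the weights such that $(x,x)=1$ and $(v,v)=-1$.

Define an elementary $T$ as follows. On $V_0$ it is $y\mapsto(y,x)z$, on $V_1$ it is the map to $V_2$ with blocks $\ast^{-1}\Gamma_{jl*}$, and on $V_2$ it is zero. Then $Tx=z$, $Tz=v$ and $T^\dagger T^\dagger v=(v,v)x=-x$.

Apply Lemma \ref{lemelem} to $B=-(T\oplus T^\dagger)$ on $V\oplus V$, and let $\tau$ be the resulting number. Put $R=1-\tau T$ and let $\pi$ be the projection onto $V_0\oplus V_2$. The operator
\[
\begin{pmatrix}R&\tau^{-2}(R^\dagger-\pi)\\-\tau^{-2}(R-\pi)&R^\dagger\end{pmatrix}
\]
has the form $1+\tau B+S$, so it is injective. Put $y_1=(x,\tau z,\tau^2v)$ and $y_2=(\tau^2x,-\tau T^\dagger v,-v)$. Then $Ry_1=(x,0,0)$ and $R^\dagger y_2=(0,0,-v)$. Hence the operator kills $(y_1,y_2)$, a contradiction.
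\end{proof}

\begin{satz}\label{coeff}
There are an ordered field $\RR\supset\R$ and, for every $X$, a finite dimensional commutative graded $\RR$-algebra $M(X)=\bigoplus_aM^a(X)$ with the following properties.
\begin{enumerate}
\item Algebraic classes of codimension $a$ map to $M^a(X)$. There are pullbacks and pushforwards which satisfy the projection formula. Identities between algebraic correspondences in cohomology hold also on $M$. The pushforward $\int_X\colon M(X)\to M(\mathrm{pt})=\RR$ extends the degree map.
\item Every polarization belongs to an $\mathfrak{sl}_2$-triple on $M(X)$ for which $M^a(X)$ has weight $2a-\dim X$. The form \eqref{eqhodgeform} is positive definite on $M^a(X)$.
\end{enumerate}
\end{satz}
\begin{proof}
The sums in Lemma \ref{lemreal} form a subset of $\MM(\mathrm{pt})$ which is closed under addition and multiplication, contains all squares and does not contain $-1$. Hence there is a ring homomorphism $\chi$ from $\MM(\mathrm{pt})$ to a real closed field $\RR$ which is nonnegative on this subset \cite[\S4.3]{BCR}. Any two real closed fields embed into a common one, so we may assume $\R\subset\RR$.

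Let $M(X)$ be the quotient of $\MM(X)\otimes_{\MM(\mathrm{pt}),\chi}\RR$ by the kernel of the intersection pairing. Products, correspondences and $\Lambda$ descend to $M$, because their transposes preserve motivated classes. Since $w_L$ is an automorphism, this kernel is also the kernel of the Hodge form. The Hodge form is semidefinite over the fraction field of the image of $\chi$, and by diagonalization over $\RR$. So it is definite on $M(X)$. Gram determinants of size greater than $\dim H^*(X)$ vanish already in $\MM(\mathrm{pt})$, so $M(X)$ is finite dimensional.
\end{proof}

\begin{bem}
We divide by a kernel which we do not control. Theorem \ref{coeff} therefore gives neither the Hodge standard conjecture nor the weight-monodromy conjecture for $\ell$-adic cohomology. It does preserve intersection numbers, and this suffices for statements about integrals. We extend $M$ to disconnected varieties by direct sums.
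\end{bem}

\section{A Hodge decomposition for superforms on polysimplicial complexes}\label{sechodge}

\subsection{Superforms with coefficients}

We use superforms on polyhedra as in \cite[\S2.1]{Jell}. The group $\SL_2(\R)$ acts on the plane $\Pi=\R d'\oplus\R d''$. It acts on superforms by the algebra automorphisms which fix functions and send $ef$ to $(ge)f$, for $e\in\Pi$ and functions $f$. Its Lie algebra contains the derivation $N$ with $N(d'f)=d''f$ and $N(d''f)=0$. This is the monodromy operator of \cite[\S2]{Liu}.

Normalize $\det(d',d'')=1$. For $e\in\Pi$ and a vector $v$, let $\iota^e_v$ be the odd derivation which kills functions and satisfies $\iota_v^e(e'f)=\det(e,e')\partial_vf$. It anticommutes with $e$ and with all $\iota^e_{v'}$.

\begin{defn}
Let $I=\bigsqcup_{b\in B}I_b$ be a nonempty finite set divided into blocks, and let $\ell_b$ be positive real numbers. A \emph{cell} is a subset $\sigma\subset I$ which meets every block. Put $\sigma_b=\sigma\cap I_b$, $k(\sigma)=|\sigma|-|B|$ and
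\[
\Delta_\sigma=\Bigl\{x\in\R_{\ge0}^I:\ x_i=0\text{ for }i\notin\sigma,\ \sum_{i\in I_b}x_i=\ell_b\text{ for all }b\Bigr\}.
\]
A \emph{configuration} of dimension $n$ consists of these data and a projective scheme $Y$ over a field, with line bundles $\OO(D_i)$ and sections $s_i$ of them for $i\in I$. We require:
\begin{enumerate}
\item $\bigotimes_{i\in I_b}\OO(D_i)$ is trivial for every $b$;
\item for every cell $\sigma$, the zero scheme $Y_\sigma$ of $(s_i)_{i\in\sigma}$ is empty or smooth of pure dimension $n-k(\sigma)$.
\end{enumerate}
\end{defn}

For the rest of this section we fix a configuration over $\F$. Let $A_\sigma$ be the algebra of superforms on $\Delta_\sigma$ and put $M_\sigma=M(Y_\sigma)$. For $i\notin\sigma$ write $\sigma i=\sigma\cup\{i\}$, and let $g_i\colon M_{\sigma i}\to M_\sigma$ be the pushforward. Its composition with restriction, in either order, is multiplication by $D_i$. By transversality it commutes with the restrictions and pushforwards for the other indices.

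\begin{defn}
Let $\EE$ be the algebra of families $\alpha=(\alpha_\sigma)$, with $\alpha_\sigma\in A_\sigma\otimes_\R M_\sigma$, such that
\[
\alpha_\sigma|_{\Delta_\tau}=\alpha_\tau|_{Y_\sigma}\quad\text{in }A_\tau\otimes M_\sigma\qquad\text{for all cells }\tau\subset\sigma.
\]
We give $A_\sigma^{p,q}\otimes M_\sigma^a$ the bidegree $(p+a,q+a)$ and put
\[
\int\alpha=\sum_\sigma\int_{\Delta_\sigma}\int_{Y_\sigma}\alpha_\sigma\in\RR .
\]
Only components of top degree contribute. Here $\int f\prod_j(d'x_j\wedge d''x_j)=\int f\,dx$, where the coordinates $x_j$ on $\Delta_\sigma$ are obtained by omitting one index of $\sigma$ in each block.
\end{defn}

We now define differentials, modelled on the Poincar\'e--Lelong formula. Given $\sigma$, choose base indices $i_b\in\sigma_b$. For $i\in I_b$ put $v_i=\partial/\partial x_i-\partial/\partial x_{i_b}$. For $e\in\Pi$ let
\begin{equation}\label{eqdelta}
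(\delta_e\alpha)_\sigma=e\alpha_\sigma+\sum_{i\in I}(\partial_i^e\alpha)_\sigma,\qquad
(\partial^e_i\alpha)_\sigma=\begin{cases}D_i\,\iota^e_{v_i}\alpha_\sigma&\text{if }i\in\sigma,\\ g_i\bigl((\iota^e_{v_i}\alpha_{\sigma i})|_{\Delta_\sigma}\bigr)&\text{if }i\notin\sigma.\end{cases}
\end{equation}
We write $\delta'=\delta_{d'}$ and $\delta''=\delta_{d''}$.

\begin{lem}\label{lemdelta}
The $\delta_e$ are well defined odd derivations of $\EE$. They depend linearly and $\SL_2$-equivariantly on $e$, and satisfy $\delta_e^2=0$ and $\int\delta_e\alpha=0$. In particular $\delta'$ and $\delta''$ anticommute, and $\delta''$ commutes with $N$.
\end{lem}
\begin{proof}
A change of $i_b$ adds the same vector $v$, tangent to $\Delta_\sigma$, to all $v_i$ with $i\in I_b$. This changes \eqref{eqdelta} by $\sum_{i\in I_b}D_i\,\iota_v^e\alpha_\sigma=0$.

So we may fix the base indices and work on the cells containing them. There each $\partial_i^e$ preserves compatible families. For a facet $x_j=0$ with $j\ne i$ this holds because $v_i$ is tangent to it. For the facet $x_i=0$ it holds because $g_i$ followed by restriction is $D_i$. By the projection formula $\partial_i^e$ is a derivation. The $\partial_i^e$ have square zero and anticommute with each other and with $e$, since the same is true for the $\iota^e_{v_i}$. Hence $\delta_e^2=0$. Equivariance is clear from the definition.

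The divergence theorem gives
\begin{equation}\label{eqstokes}
\int_{\Delta_\rho}e\phi=-\sum_{\rho=\sigma i}\int_{\Delta_\sigma}\iota^e_{v_i}\phi\qquad\text{for }\phi\in A_\rho,
\end{equation}
where the sum runs over the facets and the base indices are taken in $\sigma$. To check the sign, take $e=d''$ and $\phi=f\,d'x_i\wedge\prod_{j\ne i}(d'x_j\wedge d''x_j)$. The facet $x_i=0$ then contributes $\int_{x_i=0}f$ to both sides. By \eqref{eqstokes}, the terms of \eqref{eqdelta} with $i\notin\sigma$ cancel the terms $e\alpha_\sigma$ in $\int\delta_e\alpha$. The terms with $i\in\sigma$ contain no superform of top degree.
\end{proof}

\subsection{Whitney superforms}

\begin{defn}
For $\tau=\{i_0,\dots,i_k\}\subset I_b$ and $e\in\Pi$ put
\[
W_\tau(e)=\sum_j(-1)^jx_{i_j}\,ex_{i_0}\wedge\dots\wedge\widehat{ex_{i_j}}\wedge\dots\wedge ex_{i_k}.
\]
For a cell $\sigma$ let $U_\sigma$ be the span of the products $\bigwedge_bW_{\sigma_b}(e_b)$ with $e_b\in\Pi$. For $u\in U_\sigma$ and $a\in M_\sigma$ let $[u,a]$ be the family whose $\rho$-component is $u|_{\Delta_\rho}\otimes a|_{Y_\rho}$ if $\rho\supset\sigma$, and zero otherwise. It lies in $\EE$, because $u$ restricts to zero on $\{x_i=0\}$ for each $i\in\sigma$. Let $\WW\subset\EE$ be the span of all $[u,a]$.
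\end{defn}

Let $w_N\in\SL_2(\R)$ be given by $d'\mapsto d''$ and $d''\mapsto-d'$. On the simplex of $\tau$ we have $W_\tau(e)=\ell_b\,ex_{i_1}\wedge\dots\wedge ex_{i_k}$. So restriction to $\Delta_\sigma$ is injective on $U_\sigma\cong\bigotimes_b\mathrm{Sym}^{|\sigma_b|-1}\Pi$. Its image consists of constant combinations of the monomials $e_1x_1\wedge\dots\wedge e_kx_k$, where $e_j\in\{d',d''\}$ and $x_1,\dots,x_k$ are coordinates on $\Delta_\sigma$. These monomials are orthogonal and positive for the form
\begin{equation}\label{eqpos}
(u,u')=(-1)^{k(k-1)/2}\int_{\Delta_\sigma}u\wedge w_Nu',\qquad k=k(\sigma).
\end{equation}
Thus \eqref{eqpos} is a scalar product on $U_\sigma$.

\begin{lem}\label{lemstable}
The space $\WW$ is stable under all $\delta_e$.
\end{lem}
\begin{proof}
Let $ex_\tau=\bigwedge_{i\in\tau}ex_i$. We have $W_{\{j\}\cup\tau}(e)=x_j\,ex_\tau-ex_j\wedge W_\tau(e)$, and the right side vanishes for $j\in\tau$. Summing over $j\in I_b$ gives
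\[
\ell_b\,ex_\tau=\sum_{j\in I_b\setminus\tau}W_{\{j\}\cup\tau}(e)\qquad\text{on }\Delta_I.
\]
Moreover $e'W_\tau(e)$ is the derivative of $(e+te')x_\tau$ at $t=0$. So the first term of \eqref{eqdelta} sends $[u,a]$ to a sum of elements $[u_j,a|_{Y_{\sigma j}}]$ with $u_j\in U_{\sigma j}$.

Write $\iota_i$ for $\iota^e_{\partial/\partial x_i}$, acting on superforms on $\R^I$. Then $\iota_iu=0$ if $i\notin\sigma$, or if $i$ is the only element of $\sigma$ in its block. Otherwise $\iota_iu\in U_{\sigma\setminus i}$. We claim that the second term of \eqref{eqdelta} sends $[u,a]$ to $\sum_i[\iota_iu,g_ia]$, summed over the latter indices. We compare $\rho$-components.
\begin{enumerate}
\item If $\rho\supset\sigma$, both are $\sum_i\iota_iu\otimes D_ia$. The contributions of the base indices cancel, since $\sum_{i\in I_b}D_i=0$.
\item If $\sigma\setminus\rho=\{i\}$, both are $\iota_iu\otimes g_i(a|_{Y_{\rho i}})$, because $\iota_ju$ restricts to zero on $\{x_i=0\}$ for $j\ne i$.
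\item In all other cases both vanish.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lemqis}
The inclusion $(\WW,\delta'')\subset(\EE,\delta'')$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $A^\circ_\sigma\subset A_\sigma$ consist of the superforms which restrict to zero on all facets. The restriction complex
\begin{equation}\label{eqres}
0\to A_\sigma^\circ\to A_\sigma\to\bigoplus_{\operatorname{codim}\tau=1}A_\tau\to\bigoplus_{\operatorname{codim}\tau=2}A_\tau\to\cdots
\end{equation}
over the faces of $\Delta_\sigma$ is exact. Indeed, a partition of unity reduces this to an orthant, where the pullbacks along the coordinate projections split the complex.

By the Poincar\'e lemma \cite[Theorem 2.16]{Jell}, the $d''$-cohomology of $A_\tau$ is $\bigwedge^\bullet\mathbb L_\tau^*$, where $\mathbb L_\tau$ is the tangent space of $\Delta_\tau$. So the cohomology of $A^\circ_\sigma$ is that of $\bigoplus_\tau\bigwedge^\bullet\mathbb L_\tau^*$. This complex is a tensor product over the blocks. For a single simplex of dimension $k$, put $K_p=\bigoplus_\tau\bigwedge^p\mathbb L^*_\tau$. There are exact sequences of complexes
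\[
0\to K_{p-1}\to\bigoplus_\tau{\textstyle\bigwedge^p}(\R^\tau)^*\to K_p\to0.
\]
The middle term is a sum, over the sets $J$ of $p$ vertices, of the complexes of faces containing $J$. These are acyclic for $1\le p\le k$. Since $K_0$ is the chain complex of a simplex, each of $K_0,\dots,K_k$ has one dimensional cohomology. Hence the cohomology of $A_\sigma^\circ$ has dimension $\prod_b|\sigma_b|=\dim U_\sigma$.

The elements of $U_\sigma$ are closed on $\Delta_\sigma$. By \eqref{eqstokes} they pair to zero with $d''A^\circ_\sigma$, since both factors vanish on the facets. By \eqref{eqpos}, $U_\sigma$ therefore injects into the cohomology. So $U_\sigma\to A_\sigma^\circ$ is a quasi-isomorphism.

Let $F^m\subset\EE$ consist of the families for which the $M^a_\sigma$-component of $\alpha_\sigma$ vanishes whenever $k(\sigma)+2a<m$. This finite filtration is preserved by $d''$, and the $\partial_i^e$ map $F^m$ into $F^{m+1}$. By \eqref{eqres}, an element of $A_\sigma^\circ$ extends successively to all larger cells so as to vanish on the cells not containing $\sigma$. Hence the associated graded complex is $\bigoplus_\sigma A^\circ_\sigma\otimes M_\sigma$ with differential $d''$. That of $\WW$ is $\bigoplus_\sigma U_\sigma\otimes M_\sigma$, and the lemma follows.
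\end{proof}

\subsection{Harmonic superforms}

\begin{satz}[Hodge decomposition]\label{hodge}
There is a decomposition $\EE=\HH\oplus\HH^\perp$ into bigraded subspaces, stable under $\delta'$, $\delta''$ and $\SL_2$, with the following properties. The space $\HH$ is finite dimensional and is killed by $\delta'$ and $\delta''$. The space $\HH^\perp$ is acyclic for both $\delta'$ and $\delta''$.
\end{satz}
\begin{proof}
Let $u\in U_\sigma$ and $u'\in U_{\sigma'}$. The product $u\wedge u'$ has degree $k(\sigma)+k(\sigma')$. It can have top degree on a cell $\rho\supset\sigma\cup\sigma'$ only if $\rho=\sigma=\sigma'$. So $\WW=\bigoplus_\sigma U_\sigma\otimes M_\sigma$ is an orthogonal sum for the pairing $\int\alpha\beta$.

Choose an ample class $L$ on $Y$. By Theorem \ref{coeff} it defines a second action of $\mathfrak{sl}_2$ on $\WW$, which commutes with the first. Elements of total degree $t$ have weight $t-n$ for it. Put $w=w_Lw_N$, and in total degree $t$ put
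\[
(\alpha,\beta)=(-1)^{t(t-1)/2}\int\alpha\cdot w\beta.
\]
On $U_\sigma\otimes M^a_\sigma$ we have $t=k(\sigma)+2a$, so this form is the tensor product of \eqref{eqpos} and \eqref{eqhodgeform}. It is therefore positive definite. By Lemma \ref{lemdelta} the adjoint of $\delta''$ is $\delta''^\dagger=-w^{-1}\delta''w$.

The operator $\delta''$ commutes with $L$ and $N$ and has weight one for both actions. Unless it is zero, it generates in $\mathrm{End}(\WW)$ a copy of $S\boxtimes S$, where $S$ is the standard representation of $\mathfrak{sl}_2$. This copy contains $\delta''^\dagger$. The anticommutator is an equivariant map on
\[
\mathrm{Sym}^2(S\boxtimes S)=(\mathrm{Sym}^2S\boxtimes\mathrm{Sym}^2S)\oplus\RR.
\]
It kills the first summand because $\delta''^2=0$. Hence $\delta''\delta''^\dagger+\delta''^\dagger\delta''$ commutes with both actions. Let $\HH$ be its kernel.

By positivity, $\delta''$ kills $\HH$ and $\HH\to(\WW,\delta'')$ is a quasi-isomorphism. As $\HH$ is stable under both actions, it is also killed by $\delta'$, and the pairing $\int\alpha\beta$ is nondegenerate on it. Let $\HH^\perp$ be its orthogonal complement in $\EE$ for this pairing. It is $\delta''$-acyclic by Lemma \ref{lemqis}. Applying $w_N$ shows that it is $\delta'$-acyclic.
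\end{proof}

\begin{kor}\label{korE}
\begin{enumerate}
\item For $p\ge q$ the map $N^{p-q}\colon H^{p,q}(\EE,\delta'')\to H^{q,p}(\EE,\delta'')$ is bijective.
\item Every $\delta'$-closed and $\delta''$-exact element of $\EE$ is $\delta'\delta''$-exact.
\end{enumerate}
\end{kor}
\begin{proof}
Part (i) is the representation theory of $\SL_2$ on $\HH$. Exact elements lie in $\HH^\perp$. So for (ii) it suffices to show that an element $\alpha\in\HH^\perp$ of bidegree $(p,q)$ with $\delta'\alpha=\delta''\alpha=0$ lies in $\delta'\delta''\HH^\perp$. We use induction on $q$, the case $q<0$ being trivial. Write $\alpha=\delta''\beta$ with $\beta\in\HH^\perp$. The induction hypothesis gives $\delta'\beta=\delta'\delta''\gamma$ with $\gamma\in\HH^\perp$. Then $\beta-\delta''\gamma=\delta'\epsilon$ for some $\epsilon\in\HH^\perp$, and $\alpha=-\delta'\delta''\epsilon$.
\end{proof}

\section{Real-valued differential forms on proper varieties}\label{secberk}

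Let $K$ be algebraically closed and complete for a nontrivial non-Archimedean absolute value, with valuation ring $K^\circ$. Let $X$ be an integral proper $K$-scheme of dimension $n$, which may be singular.

We use forms as in \cite{Gubler} and \cite[\S4.1]{Jell}. A very affine open subset $U\subset X$ has a canonical closed embedding $\varphi_U$ into a torus. A tropical chart is the preimage of an open subset $\Omega$ under $\trop_U\colon U^{\mathrm{an}}\to\Trop(U)$, and a form is locally given by superforms on such sets $\Omega$. The operator $N$ commutes with affine pullbacks, so it acts on forms.

\subsection{Models adapted to finitely many forms}

We need the following form of semistable reduction by alterations.

\begin{satz}[Temkin, Adiprasito--Liu--Temkin]\label{alt}
Let $\mathcal F\subset K(X)^\times$ be finite. There are an integral flat projective $K^\circ$-scheme $\XX$, an alteration $\XX_K\to X$, a nonempty finite family $(\pi_b)_{b\in B}$ in $K$ with $0<|\pi_b|<1$, and finitely many effective Cartier divisors $D_i$ ($i\in I=\bigsqcup I_b$) and $H_j$ on $\XX$ with the following properties.
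\begin{enumerate}
\item We have $\dv(\pi_b)=\sum_{i\in I_b}D_i$. Near each point of the special fibre, suitable equations $z_i,y_j$ of those $D_i,H_j$ which contain the point define a smooth morphism to $\Spec K^\circ[z_i,y_j]/(\prod_{i\in I_b}z_i-\pi_b)_{b\in B}$. Only these $z_i$ occur in the products.
\item Each $f\in\mathcal F$ defines a morphism $\XX\to\PP^1$, and $\dv(f)=\sum_ia_i(f)D_i+\sum_jb_j(f)H_j$ with integers $a_i(f),b_j(f)$.
\end{enumerate}
\end{satz}
\begin{proof}
Add a nonzero constant of absolute value less than one to $\mathcal F$. By Chow's lemma we may assume that $X$ is projective. Descend $X$ and $\mathcal F$ to a projective integral scheme over a finitely generated subring $R\subset K^\circ$, and pass to the closure of the graph of $\mathcal F$. By \cite[Theorem 4.3.1]{Temkin}, after projective alterations of base and total space the family is log smooth, with the zeros and poles of $\mathcal F$ in the boundary.

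By \cite[Theorem 2.7 and \S4]{ALT}, projective subdivisions and extraction of roots on the base make it semistable. This means that both schemes are regular with strict normal crossing boundaries, the morphism is log smooth, and the boundary parameters of the base are products of disjoint sets of boundary parameters of the total space. The $K^\circ$-point of the base lifts at every step, because $K$ is algebraically closed. Only a neighbourhood of its centre matters, so the roots can be extracted from local parameters. Base change to $K^\circ$ and take a connected component.
\end{proof}

As in \cite[\S5]{Liu}, we choose the model so fine that the tube of each component of the special fibre lies over a single chart.

\begin{satz}\label{compare}
Any finitely many forms on $\Xan$ lie in a bigraded subalgebra $A'$ of $A^{\bullet,\bullet}(\Xan)$, stable under $d'$, $d''$ and $N$, for which the following holds. There are a configuration of dimension $n$ over the algebraic closure of a finite field and an injective homomorphism of bigraded algebras $\Phi\colon A'\to\EE$ such that
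\[
\Phi d'=\delta'\Phi,\qquad\Phi d''=\delta''\Phi,\qquad\Phi N=N\Phi,\qquad\int\Phi(\eta)=c\int_{\Xan}\eta
\]
for a constant $c\ne0$.
\end{satz}
\begin{proof}
\emph{The model.} Since $\Xan$ is compact, we can choose finitely many charts $\trop_{U_\nu}^{-1}(\Omega_\nu)$ and bounded open boxes $\Box_\nu$ with the following properties. On each chart the given forms come from superforms on $\Omega_\nu$. We have $\overline{\Box}_\nu\cap\Trop(U_\nu)\subset\Omega_\nu$. Finally, the sets
\[
\trop_{U_\nu}^{-1}(\Box_\nu)=\{|c_{\nu r}|<|f_{\nu r}|<|c'_{\nu r}|\text{ for all }r\}
\]
cover $\Xan$, where the $f_{\nu r}$ are the coordinates of $\varphi_{U_\nu}$ and $c_{\nu r},c'_{\nu r}\in K^\times$.

Let $A'$ consist of all forms $\alpha$ which are given by superforms $\alpha_\nu$ on the $\Omega_\nu$. Put $U=\bigcap U_\nu$. The pullbacks of the $\alpha_\nu$ agree on overlaps by \cite[Proposition 5.6]{Gubler}, so they glue to a superform $\alpha_U$ on $\Trop(U)$. Apply Theorem \ref{alt} to the coordinates of $\varphi_U$ and to all $f_{\nu r}$, $f_{\nu r}/c'_{\nu r}$ and $c_{\nu r}/f_{\nu r}$. With $\ell_b=-\log|\pi_b|$, the special fibre $Y$ of $\XX$ is a configuration over the residue field.

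Let $Z_\nu\subset Y$ be the closed set on which all $f_{\nu r}/c'_{\nu r}$ and $c_{\nu r}/f_{\nu r}$ vanish. The graph of $\varphi_{U_\nu}$ is closed in the product of $X$ with the torus. So a point of $\XX_K^{\mathrm{an}}$ at which all $f_{\nu r}$ are finite and nonzero lies over $U_\nu$. Hence $\red^{-1}(Z_\nu)$ is the preimage of $\trop_{U_\nu}^{-1}(\Box_\nu)$. The reduction map is surjective, so the $Z_\nu$ cover $Y$. Every connected component of a stratum $Y_\sigma$ is irreducible and therefore lies in some $Z_\nu$.

Near $Z_\nu$ the functions $f_{\nu r}/c'_{\nu r}$ and $c_{\nu r}/f_{\nu r}$ are regular, and their product is a nonzero constant. So no $H_j$ occurring in $\dv(f_{\nu r})$ meets $Z_\nu$. Thus
\begin{equation}\label{eqtriv}
\OO\Bigl(\sum_ia_i(f_{\nu r})D_i\Bigr)\ \text{ is trivial on }Z_\nu.
\end{equation}

Now spread out the configuration, the components of its strata and the trivializations \eqref{eqtriv} over a finitely generated subring of the residue field. Specialize to a geometric fibre over a closed point at which all these components stay smooth and connected, with the same incidences. We use this fibre to define the $M_\sigma$ and $\EE$, and keep the notation.

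\emph{The map.} For $\xi\in\XX_K^{\mathrm{an}}$ put $x_i(\xi)=-\log|z_i(\xi)|$, where $z_i$ is an equation of $D_i$ at $\red(\xi)$. Then $x(\xi)$ lies in the relative interior of $\Delta_\sigma$, where $\sigma=\{i:\red(\xi)\in D_i\}$. For $f\in\mathcal F$ we have
\begin{equation}\label{eqlog}
-\log|f(\xi)|=\sum_ia_i(f)\,x_i(\xi),
\end{equation}
provided that $\red(\xi)$ lies on no $H_j$ occurring in $\dv(f)$. Let $F$ and $F_\nu$ be the linear maps on $\R^I$ given by the right side of \eqref{eqlog} for the coordinates of $\varphi_U$ and $\varphi_{U_\nu}$.

By Theorem \ref{alt}(i), every interior point of $\Delta_\sigma$ is $x(\xi)$ for some $\xi$ reducing to the generic point of any prescribed component of $Y_\sigma$. Hence $F(\Delta_\sigma)\subset\Trop(U)$ whenever $Y_\sigma\ne\emptyset$. We define
\[
\Phi(\alpha)_\sigma=(F|_{\Delta_\sigma})^*\alpha_U\otimes1.
\]
This is a homomorphism of bigraded algebras which commutes with $N$. If some component of $Y_\sigma$ lies in $Z_\nu$, then $F_\nu(\Delta_\sigma)\subset\Omega_\nu$ and $F^*\alpha_U=F_\nu^*\alpha_\nu$ on $\Delta_\sigma$.

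By \eqref{eqlog}, the sets $F_\nu(\Delta_\sigma)$ with $Y_\sigma\neq\emptyset$ cover $\Box_\nu\cap\Trop(U_\nu)$. So if $\Phi(\alpha)=0$, then $\alpha_\nu$ vanishes on a dense subset of the intersection of $\Box_\nu$ with each $n$-dimensional polyhedron of $\Trop(U_\nu)$. As $\Trop(U_\nu)$ is pure of dimension $n$, we get $\alpha=0$.

\emph{The differentials.} We have to show that $\sum_i(\partial^e_i\Phi(\alpha))_\sigma$ vanishes on each component $Y'$ of $Y_\sigma$. Choose $\nu$ with $Y'\subset Z_\nu$, and represent $\alpha_\nu$ by a superform on an open subset of the ambient vector space. Let $\iota^e_r$ be the contraction with the $r$-th coordinate vector of that space. The same chart computes $\Phi(\alpha)_{\sigma i}$ whenever $D_i$ meets $Y'$, and otherwise $D_i|_{Y'}=0$. So on $Y'$ the sum equals
\[
\sum_rF_\nu^*(\iota^e_r\alpha_\nu)\otimes\sum_b\sum_{i\in I_b}\bigl(a_i(f_{\nu r})-a_{i_b}(f_{\nu r})\bigr)D_i|_{Y'}.
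\]
This vanishes by \eqref{eqtriv} and the relations $\sum_{i\in I_b}D_i=0$.

\emph{The integral.} Let $\eta\in A'$ have bidegree $(n,n)$. By the projection formula \cite[\S5]{GK}, pulling back to $\XX_K^{\mathrm{an}}$ multiplies its integral by the degree of the alteration. Let $Y_0\subset Y$ be the finite union of the $Y_\sigma$ with $k(\sigma)=n$. The integral over $\XX_K^{\mathrm{an}}$ is the sum of the integrals over the compact analytic domain $\red^{-1}(Y\setminus Y_0)$ and over the open sets $\red^{-1}(y)$ for $y\in Y_0$ \cite[\S3]{CLD}.

By \eqref{eqlog}, the image of $\red^{-1}(Z_\nu\setminus Y_0)$ under $\trop_{U_\nu}$ lies in a polyhedral set of dimension less than $n$. So $\eta$ restricts to zero on the first domain. For $y\in Y_\sigma\subset Y_0$ the morphism in Theorem \ref{alt}(i) is \'etale. It identifies $\red^{-1}(y)$ with the preimage of the interior of $\Delta_\sigma$ in an $n$-dimensional torus \cite[Lemma 4.4]{Berkovich}. There $\eta$ is given by the superform $F^*\eta_U$. Each such $y$ therefore contributes $\int_{\Delta_\sigma}F^*\eta_U$, up to a normalizing factor which depends only on $n$. These terms add up to $\int\Phi(\eta)$.
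\end{proof}

\subsection{The monodromy theorem and the $d'd''$-lemma}

We write $H^{p,q}$ for the $d''$-cohomology of $\Xan$. By Stokes' theorem, integration defines the \emph{Poincar\'e pairing} $H^{p,q}\times H^{n-p,n-q}\to\R$.

\begin{satz}\label{main}
Let $X$ be an integral proper $K$-scheme of dimension $n$.
\begin{enumerate}
\item For $p\ge q$, the kernel of $N^{p-q}\colon H^{p,q}\to H^{q,p}$ pairs to zero with $H^{n-p,n-q}$.
\item Let $\alpha\in A^{p,q}(\Xan)$ be $d'$-closed and $d''$-exact. Then $\int\alpha\wedge\gamma=0$ for all $\gamma\in A^{n-p,n-q}(\Xan)$ with $d'd''\gamma=0$.
\end{enumerate}
\end{satz}
\begin{proof}
For (i), let $\alpha$ and $\gamma$ be $d''$-closed forms of complementary bidegrees with $N^{p-q}\alpha=d''\beta$. Apply Theorem \ref{compare} to $\alpha,\beta,\gamma$. Then $N^{p-q}\Phi(\alpha)$ is $\delta''$-exact, so $\Phi(\alpha)$ is $\delta''$-exact by Corollary \ref{korE}(i). Hence $\int\Phi(\alpha)\Phi(\gamma)=0$ by Lemma \ref{lemdelta}, and so $\int\alpha\wedge\gamma=0$.

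For (ii), write $\alpha=d''\beta$ and apply Theorem \ref{compare} to $\alpha,\beta,\gamma$. By Corollary \ref{korE}(ii) we have $\Phi(\alpha)=\delta'\delta''\epsilon$ for some $\epsilon\in\EE$. Thus
\[
c\int\alpha\wedge\gamma=\pm\int\epsilon\cdot\Phi(d'd''\gamma)=0.\qedhere
\]
\end{proof}

Let $D^{p,q}$ be the algebraic dual of $A^{n-p,n-q}(\Xan)$. Forms map to these currents by integration, and $d'$, $d''$ and $N$ act on currents by transposition, with the usual signs.

\begin{kor}\label{korcurrents}
\begin{enumerate}
\item Let $p\ge q$. Every $d''$-closed $(q,p)$-form is $d''$-cohomologous, as a current, to $N^{p-q}T$ for a $d''$-closed $T\in D^{p,q}$.
\item Every $d'$-closed and $d''$-exact form equals $d'd''T$ for a current $T$.
\end{enumerate}
\end{kor}
\begin{proof}
A closed $(q,p)$-form defines a functional on $H^{n-q,n-p}$. By Theorem \ref{main}(i) it factors through $N^{p-q}\colon H^{n-q,n-p}\to H^{n-p,n-q}$. The dual of $H^{n-p,n-q}$ is the cohomology of currents in bidegree $(p,q)$, which gives (i). In (ii) the functional $\gamma\mapsto\int\alpha\wedge\gamma$ factors through $d'd''$ by Theorem \ref{main}(ii).
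\end{proof}

\begin{kor}\label{korPD}
Suppose that $X$ satisfies Poincar\'e duality, meaning that all maps $H^{p,q}\to(H^{n-p,n-q})^*$ are bijective. Then $N^{p-q}\colon H^{p,q}\to H^{q,p}$ is bijective for all $p\ge q$.
\end{kor}
\begin{proof}
Each $H^{p,q}$ is canonically isomorphic to its double dual, so it has finite dimension $h^{p,q}$. By Theorem \ref{main}(i) all maps $N^{p-q}$ are injective. Hence
\[
h^{p,q}\le h^{q,p}=h^{n-q,n-p}\le h^{n-p,n-q}=h^{p,q}.\qedhere
\]
\end{proof}

For $q=0$ no kernel remains. This extends \cite[Theorem 1.1(1)]{Liu} to mixed characteristic, arbitrary value groups and singular varieties.

\begin{kor}
For every $p$ the map $N^p\colon H^{p,0}\to H^{0,p}$ is injective. In particular $\dim H^{p,0}\le\dim H^p_{\mathrm{sing}}(\Xan,\R)<\infty$.
\end{kor}
\begin{proof}
In the proof of Theorem \ref{main}(i), the element $\Phi(\alpha)$ is $\delta''$-exact of bidegree $(p,0)$, hence zero. So $\alpha=0$. The bound follows from \cite[Corollary 4.6 and Theorem 4.9]{Jell}.
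\end{proof}

\end{document}
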